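# Cluster impingement of correlated nuclei: the island density from the first contacts to film closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of islands per nucleus, $n(\Theta)$, when equal disks grow from spatially correlated nuclei and cover a fraction $\Theta$ of the plane. For weak short-range correlations we prove that $n(\Theta)$ is the random-nucleation curve multiplied by the compressibility factor of the nuclei. The relative error is of second order in the correlation strength, and this order is optimal. An explicit crossover factor makes the law uniform in relative error up to complete coverage. For short-range interactions of any strength we obtain the exact kinetics of film closure, which implies $n=(1-\Theta)^{4+o(1)}$. The results cover equilibrium rigid disks and sequential nucleation with exclusion zones. No mean field approximation is made, and collisions of all orders are included.

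## 1 Introduction

Once nucleation is over, the number of islands in a film of immobile clusters falls because the clusters grow into one another. If touching clusters keep their shape one speaks of *impingement*, and if they fuse, of *coalescence*. We consider impingement after simultaneous nucleation. Disks of radius $R$ are centred on nuclei of density $N_0$, and $n=N/N_0$, where $N$ is the density of islands.

For random (Poisson) nuclei, Tomellini and Fanfoni [1] treated the islands as a fluid of rigid disks undergoing binary collisions, and obtained
$$n\simeq(1-\Theta)^{2a}e^{-2(1-a)\Theta/(1-\Theta)},\qquad a=0.436. \tag{1}$$
For nuclei with a minimum distance $\sigma$ they proposed a second mean field formula, to be integrated numerically for each value of $\Theta^*=\pi N_0\sigma^2$. Both formulas were compared with simulations, and neither has an error estimate.

Much is known exactly about the random case, whose kinetics we denote by $n_0(\Theta)$. Its low-density expansion is classical [2]. At high density single nuclei dominate the finite islands, as shown by Penrose [3] and Alexander [4] and sharpened by Penrose and Yang [5,6]. For correlated nuclei, later kinetic work deals with the coverage and the nucleation rate [7]. Stein's method compares Gibbs and Poisson processes, with absolute errors of first order in the interaction [8,9]. Such errors are as large as the effect we wish to compute. We know of no controlled formula for $n(\Theta)$ that covers the whole growth of a film with hard-core nuclei.

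Here we derive one. Put $\eta=-\ln(1-\Theta)$. Let $Z$ be the compressibility factor of the nuclei, and let $\varepsilon$ be the correlation strength, which is of order $\Theta^*$ for a hard core. For small $\varepsilon$ we show that
$$n(\Theta)=Z\,n_0(\Theta)\,\exp\big[O\big(\varepsilon^2(1+\eta)\big)\big]. \tag{2}$$
For equilibrium rigid disks we find, uniformly for $\Theta^*/4\le\Theta<1$,
$$n(\Theta)=Z\,n_0(\Theta)\exp\Big[\frac{\Theta^*}{2}\,\psi\Big(\frac4\pi\sqrt{\Theta^*\eta}\Big)-\Gamma\sqrt\eta\Big]\big[1+O(\Theta^{*\,4/3})\big]. \tag{3}$$
Here $\psi(\zeta)=1-2[1-(1+\zeta)e^{-\zeta}]/\zeta^2$, and $\Gamma=\frac{4}{3\pi}\Theta^{*\,3/2}[1+O(\Theta^*)]$ is given by a convergent series. We also determine the limit $\Theta\to1$ without assuming that $\varepsilon$ is small.

Eqns. 2 and 3 reduce the correlated problem to the single function $n_0$. We do not obtain a closed form for $n_0$ itself, and we do not compute the constants in the error terms.

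Section 2.1 collects what is needed about random nuclei. Section 2.2 derives the new statements, labelled Results A, B and C, and applies them to rigid disks.

## 2 Results and discussion

Two nuclei are *linked* if their distance is at most $D=2R$. An island is a finite connected component. If $F_Q$ is the number of components formed by the nuclei in a square $Q$, then $N=\lim\langle F_Q\rangle/|Q|$ as $Q$ grows.

We write $B_r(x)$ for a disk, $B_r=B_r(0)$, and $V(A)$ for the probability that a region $A$ contains no nucleus. The exclusion probability is $E_v(r)=V(B_r)$, so that $1-\Theta=E_v(R)$.

For any point $x$, let $\mathcal K(x)$ be the set of components, finite or not, that have a nucleus in $B_D(x)$. We write $x\nsim y$ if $\mathcal K(x)$ and $\mathcal K(y)$ are disjoint. This event is *decreasing*: it remains true when nuclei are removed.

### 2.1 Random distribution of nuclei

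A new contact lowers the island count only if the two nuclei were not already connected. Let $q$ be the probability of $0\nsim x$ at $|x|=D$, which is the contact value of the blocking function [10]. Then
$$\frac{dn_0}{d\eta}=-2q. \tag{4}$$
This known relation is the Poisson case of eqn. 20 below.

The lens $B_D\cap B_D(x)$ has area $b\pi R^2$, where $b=\frac83-\frac{2\sqrt3}{\pi}=1.564\ldots$ A nucleus in the lens joins $0$ to $x$, and any other connection needs two nuclei in $B_{2D}$. Hence $q\le e^{-b\eta}$ and $q=1-b\eta+O(\eta^2)$. Moreover, the leftmost nucleus of an island has an empty half disk of radius $D$ on its left. These facts give
$$n_0=1-2\Theta+(b-1)\Theta^2+O(\Theta^3), \tag{5}$$
$$1-\frac2b\big[1-(1-\Theta)^b\big]\le n_0\le(1-\Theta)^2. \tag{6}$$
At high coverage, eqn. 25 below yields, in agreement with refs. [5,6],
$$n_0=(1-\Theta)^4\Big[1+\frac{\pi^2}{16\eta}+O(\eta^{-2})\Big]. \tag{7}$$

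By comparison, eqn. 1 has second-order coefficient $0.436$ instead of $0.564$, and it vanishes faster than any power of $1-\Theta$. In what follows $n_0$ always means the exact function.

### 2.2 Spatially correlated nuclei

#### The nuclei and their exclusion probabilities

Let the nuclei form a stationary point process $\omega$ with a translation covariant insertion rate (Papangelou intensity) $\lambda$. This means that the Georgii–Nguyen–Zessin identity [11] holds for all $f\ge0$:
$$\Big\langle\sum_{x\in\omega}f(x,\omega\setminus x)\Big\rangle=\int\langle\lambda(x|\omega)f(x,\omega)\rangle\,dx. \tag{8}$$
Nuclei may carry marks, such as birth times. The mark of an inserted point is always averaged over. We assume that:

- $0\le\lambda\le\Lambda$;
- $\lambda(x|\omega)$ depends only on the nuclei within distance $L$ of $x$;
- $w=\lambda(0|\emptyset)>0$.

Define
$$\varepsilon=\Lambda L^2,\qquad t=\Lambda D^2,\qquad W(y)=\lambda(y|\emptyset)\lambda(0|\{y\}),\qquad g=W-w^2.$$
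The function $g$ vanishes for $|y|>L$ and may have either sign.

Iterating eqn. 8 gives the *insertion bound*. The mean of a nonnegative sum over $k$ distinct nuclei, each term evaluated with those nuclei removed, is at most $\Lambda^k$ times the corresponding integral.

Two hard-core models belong to this class.

*Equilibrium rigid disks* of activity $z$ have $\lambda=z$ if no nucleus is within $\sigma$, and $\lambda=0$ otherwise. Thus $w=\Lambda=z$, $L=\sigma$, and $g=-z^2$ on $B_\sigma$.

In *sequential nucleation*, attempts of total density $z$ arrive at uniform times $\tau\in[0,1]$. An attempt fails if it lies within $\sigma$ of an existing nucleus. A nucleus $(x,\tau)$ therefore casts the shadow $B_\sigma(x)\times(\tau,1]$. A hard-core configuration is the accepted one exactly when all other attempts fall in its shadow [12]. An allowed insertion thus has $\lambda=ze^{zv}$, where $v$ is the shadow volume it adds. This local rule passes to the infinite-volume process [13], with $L=2\sigma$ and $\Lambda=ze^{\pi z\sigma^2}$.

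We need two properties of $V$. By eqn. 8, adding an area element $dx$ to $A$ lowers $V(A)$ by $\langle\lambda(x|\omega);A\text{ empty}\rangle\,dx$, up to second order in $dx$. This average is at most $\Lambda V(A)$, which gives the lower bound in
$$e^{-\Lambda|A'\setminus A|}\le\frac{V(A')}{V(A)}\le e^{-c|A'\setminus A|}\qquad(A\subset A'). \tag{9}$$
The same average is at least $wV(A\cup B_L(x))\ge we^{-\pi\varepsilon}V(A)$. This gives the upper bound, with $c=we^{-\pi\varepsilon}$.

Next, let $A^\circ$ be the outer collar of width $L$ around $A$, and set
$$\Xi(A)=\sum_{k\ge0}\frac1{k!}\int_{A^k}\prod_{i=1}^k\lambda(x_i|\{x_1,\dots,x_{i-1}\})\,dx_i .$$
Splitting according to the number of nuclei in $A$, eqn. 8 gives $V(A^\circ)=\Xi(A)V(A\cup A^\circ)$. By eqn. 9, $|\ln V(A)+\ln\Xi(A)|\le\Lambda|A^\circ|$. Also, $\Xi$ factorizes over sets more than $L$ apart.

Let $U$ be a disk or a finite union of squares. Fill its dilation $DU$ with squares $Q_l$ of side $l$, separated by corridors of width $2L$. The preceding facts show that, as $D\to\infty$, every limit point of $-\ln V(DU)/|DU|$ lies within $O(\Lambda L/l)$ of $l^{-2}\ln\Xi(Q_l)$. Letting $l\to\infty$, we obtain
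$$\lim_{D\to\infty}\frac{-\ln V(DU)}{|DU|}=p\in[c,\Lambda], \tag{10}$$
independently of $U$. The number $p$ is the pressure in units of $k_BT$, and we define $Z=p/N_0$.

#### The last islands

Add a point at the origin. Let $X$ be its component, and let $r$ be the largest distance from the origin to a point of $X$. We bound the probability that $r$ is finite by treating three ranges of $r$, as is done for Poisson points [3,4,6]. Eqns. 9 and 10 take the place of independence. Put $\delta=c/(2\pi\Lambda)$ and $M=400\pi\Lambda/c$.

*Small islands, $0<r\le\delta D$.* Let $y$ be the farthest point of $X$. The region $(B_D\cup B_D(y))\setminus B_{|y|}$ is empty, and $|B_D(y)\setminus B_D|\ge D|y|$. By eqn. 9, the probability that this region is empty is at most
$$e^{\pi\Lambda|y|^2-cD|y|}E_v(D)\le e^{-cD|y|/2}E_v(D).$$
For $j=0,1$ the insertion bound then gives
$$P(\text{farthest point in }dy,\ |X|\ge j+2)\le\Lambda(\pi\Lambda|y|^2)^je^{-cD|y|/2}E_v(D)\,dy. \tag{11}$$

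*Intermediate islands, $\delta D<r\le MD$.* Take a diameter of $X$ as the horizontal direction, so that $X$ lies in a vertical strip wider than $\delta D$. Three disjoint open sets are then empty:

- the two half disks of radius $D$ outside the strip, centred at the ends of the diameter;
- a rectangle of width $\delta D/2$ and height $D/2$ inside the strip, with a lower corner at the highest point of $X$.

Their total area is $(\pi+\delta/4)D^2$ and their total perimeter is less than $12D$. They therefore contain a union $A$ of squares from a fixed grid of side $\delta D/160$, with $|A|\ge(\pi+\delta/8)D^2$. Since $A\subset B_{(M+1)D}$, the shape $A/D$ belongs to a finite list that does not depend on $D$.

For large $D$, eqn. 10 holds to relative accuracy $\delta/100$ for these shapes and for the disk. Each such $A$ then satisfies $V(A)\le e^{-p\delta D^2/20}E_v(D)$.

*Large islands, $MD<r<\infty$.* Use a grid of side $D/10$. The squares meeting the disks of $X$ form a finite connected set. Its outer boundary contains a surrounding circuit of $m\ge M$ squares, with diagonal steps allowed [14]. These squares contain no point of $X$ and lie within distance $D$ of $X$, so they are empty. There are at most $m8^m$ such circuits. For large $t$ the probability is therefore at most
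$$\sum_{m\ge M}m8^me^{-cmD^2/100}\le2e^{-cMD^2/200}\le2e^{-\pi t}E_v(D).$$

The last two ranges together give
$$P(\delta D<r<\infty)\le Ce^{-c_1t}E_v(D), \tag{12}$$
where $C$ and $c_1>0$ depend only on $\Lambda/c$. With eqn. 11, it follows that $P(r<\infty)=E_v(D)[1+O(1/t)]$.

For large $t$, the same counting excludes infinite paths of empty squares. Every bounded set is then surrounded by a circuit of occupied squares, and this circuit is covered by the film. Hence there is at most one infinite component.

By eqn. 8, isolated nuclei have density exactly $wE_v(D)$ when $D\ge L$. All other islands have total density at most $\Lambda P(0<r<\infty)$. With a hard core, only $r\ge\sigma$ contributes. Eqns. 10–12 now prove the following.

**Result A.** *For every process in the class, whatever the value of $\varepsilon$, as $R\to\infty$,*
$$N=w\,E_v(2R)\,[1+O(R^{-2})],\qquad \frac{\ln n}{\ln(1-\Theta)}\to4. \tag{13}$$
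*With a hard core, the relative error in the first formula is $O(e^{-c'R})$ for some $c'>0$.*

Uniqueness of the Gibbs state was not used. Result A thus holds for every stationary state of rigid disks, at every activity.

#### Weak correlations

From now on the process and $\lambda$ are also invariant under rotations, and $\varepsilon\le\varepsilon_0$. The threshold $\varepsilon_0$ and all constants depend only on an upper bound for $\Lambda/w$. Put
$$G_0=\int g(y)\,dy=O(\Lambda\varepsilon),\qquad G_1=\int|y|\,g(y)\,dy=O(\Lambda\varepsilon L).$$

Two close nuclei act almost like one slightly larger disk. This suggests that correlations can be traded for a change of density and radius. We carry out the trade along a continuous path, assuming first that $R\ge L$.

For $0\le s\le1$, keep each nucleus of $\omega$ independently with probability $s$, and add independent Poisson points of density $\mu_s$. Call the resulting configuration $\xi$, and use the link distance $D_s$, where
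$$\mu_s=(1-s)w+\tfrac12(1-s)^2G_0,\qquad D_s=D+(1-s^2)\frac{G_1}{\pi w}. \tag{14}$$
At $s=1$ this is the original film, and at $s=0$ it is a random film. Let $N_s$ be its island density.

Thinning combined with Poisson immigration is the standard interpolation of Stein's method [8,9,15]. Here the terms in $G_0$ and $G_1$ are chosen to cancel the leading errors. In the estimates along the path, $D$ and $R$ stand for $D_s$ and $D_s/2$. They differ from their final values by a factor $1+O(\varepsilon)$.

*Bounds along the path.* Given $\omega$ and $\xi$, the insertion rate for a point of $\xi$ is $\ell(x)=\mu_s+s\lambda(x|\omega)\le2\Lambda$. If $\nu_x$ is the number of points of $\omega$ in $B_L(x)$, then
$$\ell(x)=w+O(\Lambda\varepsilon)+O(\Lambda\nu_x).$$
For a decreasing event $\mathcal A$ of $\xi$, the insertion bound gives $\langle\nu_x;\mathcal A\rangle\le\pi\varepsilon P(\mathcal A)$. Hence
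$$\langle\ell(x);\mathcal A\rangle=w[1+O(\varepsilon)]P(\mathcal A),\qquad\langle\ell(x)\ell(x');\mathcal A\rangle=w^2[1+O(\varepsilon)]P(\mathcal A). \tag{15}$$
The argument leading to eqn. 9 now gives, for $\xi$,
$$V(A')/V(A)=\exp\{-w[1+O(\varepsilon)]\,|A'\setminus A|\}. \tag{16}$$

For small $\varepsilon$, this supplies all the inputs of eqns. 11 and 12, with $(\Lambda,c,p)$ replaced by $(2\Lambda,w/2,w)$. Those estimates, and the uniqueness of the infinite component, therefore hold for $\xi$ whenever $t$ exceeds a constant $t_0$.

Let $\mathcal E$ be the probability that $\xi$ has no point in $B_D$. Let $\Delta(\xi)=1-|\mathcal K(0)|$ be the change in the number of components when the origin is added. We have $|\Delta|\le4$, since $B_D$ holds at most five mutually unlinked points. For all $x,y$, and all sets $Y$ of at most two points, we claim that
$$N_s\ge\tfrac12w\mathcal E,\qquad P(x\nsim y)\le C\mathcal E,\qquad\langle|\Delta(\xi\cup Y)|\rangle\le C(1+t)\mathcal E. \tag{17}$$
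The first bound counts isolated points, using eqn. 15. The other two are trivial for $t\le t_0$, because $\mathcal E\ge e^{-2\pi t_0}$.

For $t>t_0$, the event $x\nsim y$ requires $x$ or $y$ to have a finite component when added, which proves the second bound. Finally, $\Delta\ne0$ requires that $B_D$ be empty or contain a point of a finite component. The insertion bound, applied to that point, proves the third.

*The derivative in $s$.* Let $H$ be a function of $\xi$ in a bounded region. Differentiating the retention probability and the Poisson density, and using eqn. 8, we get
$$\partial_s\langle H\rangle=\int\big\langle[\lambda(x|\omega)+\mu_s']\,[H(\xi\cup x)-H(\xi)]\big\rangle\,dx. \tag{18}$$
To expand the integrand, note that
$$\lambda(0|\omega)=w+\sum_{y\in\omega}[\lambda(0|\{y\})-w]+O\big(\Lambda\nu_0(\nu_0-1)\big),$$
because the first two terms are exact when $\nu_0\le1$.

Multiply this by a bounded function $h(\xi)$ and average. Write $\|h\|=\sup_{|Y|\le2}\langle|h(\xi\cup Y)|\rangle$. By the insertion bound, the remainder contributes $O(\Lambda\varepsilon^2\|h\|)$. By eqn. 8, the sum contributes
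$$\int[\lambda(0|\{y\})-w]\,\big\langle\lambda(y|\omega)\,[s\,h(\xi\cup y)+(1-s)h(\xi)]\big\rangle\,dy.$$
Since $|\lambda(y|\omega)-\lambda(y|\emptyset)|\le\Lambda\nu_y$, replacing the first rate by the second costs another $O(\Lambda\varepsilon^2\|h\|)$. Now $\mu_s'=-w-(1-s)G_0$, so all terms in $\langle h(\xi)\rangle$ cancel, and
$$\big\langle[\lambda(0|\omega)+\mu_s']\,h(\xi)\big\rangle=s\int g(y)\langle h(\xi\cup y)\rangle\,dy+O(\Lambda\varepsilon^2\|h\|). \tag{19}$$

*The derivative in $D$.* The count $F_Q$ drops by one whenever $D$ passes the distance between two points that are not yet connected. For $D>L$, eqn. 8 gives
$$\partial_D\langle F_Q\rangle=-\frac12\int_Qdx\oint_{\substack{|x'-x|=D\\x'\in Q}}\big\langle\ell(x)\ell(x');\ x\nsim x'\text{ in }\xi\cap Q\big\rangle\,dx'. \tag{20}$$

Both partial derivatives are continuous, since the stationary field $\lambda(x|\omega)$ is continuous in the mean. We may therefore apply the chain rule to $\langle F_Q\rangle$ and integrate along the path. Divide by $|Q|$ and let $Q$ grow. The integrands are bounded, and connections inside $Q$ converge to connections in the plane. Hence $N_s$ is absolutely continuous.

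Let $q=P(0\nsim x)$ at $|x|=D$. Eqns. 15, 17, 19 and 20 give
$$\frac{dN_s}{ds}=s\int g(y)\langle\Delta(\xi\cup y)\rangle\,dy-\pi Dw^2q\,D_s'\,[1+O(\varepsilon)]+O\big(\Lambda\varepsilon^2(1+t)\mathcal E\big). \tag{21}$$

*The close pair.* For $|y|\le L$ the points $0$ and $y$ are linked, so
$$\Delta(\xi\cup y)=-|\mathcal K(0)\setminus\mathcal K(y)|.$$
Every component counted here has a point in the crescent $S=B_D\setminus B_D(y)$, whose area is $2D|y|+O(L^3/D)$.

Let $J$ be the number of points $u\in\xi\cap S$ such that $u\nsim y$ in $\xi\setminus u$. These are exactly the points in $S$ of the counted components. The excess of $J$ over the number of those components is at most the number of pairs $u\ne u'$ in $\xi\cap S$ with $u\nsim y$ in $\xi\setminus\{u,u'\}$. By eqn. 17, its mean is $O((\Lambda DL)^2\mathcal E)$.

By eqn. 15,
$$\langle J\rangle=w[1+O(\varepsilon)]\int_SP(u\nsim y)\,du.$$
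Move $u$ radially to the point $\bar u$ at distance $D$ from $y$. The displacement is at most $L$. The events $u\nsim y$ and $\bar u\nsim y$ can differ only if $\xi$ has a point in the symmetric difference of $B_D(u)$ and $B_D(\bar u)$. In that case one of the two events holds, and it still holds after that point is removed. Therefore
$$P(u\nsim y)=q+O(\Lambda DL\,\mathcal E).$$
Since $(\Lambda DL)^2=\varepsilon t$, we conclude that
$$\langle\Delta(\xi\cup y)\rangle=-2wD|y|\,q+O\big(\varepsilon(1+t)\mathcal E\big). \tag{22}$$

The leading part of the first term in eqn. 21 is thus $-2swDqG_1$. Since $D_s'=-2sG_1/(\pi w)$, that of the second is $+2swDqG_1$, and they cancel. The factor $1+O(\varepsilon)$ leaves only $O(\Lambda\varepsilon^2\sqrt{\varepsilon t}\,\mathcal E)$. Using $N_s\ge w\mathcal E/2$, we obtain
$$\frac{d\ln N_s}{ds}=O\big(\varepsilon^2(1+t)\big).$$
No regularity at the percolation threshold has been assumed.

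*The coverage.* The same path also preserves $V=V(B_R)$ to this accuracy. Apply eqns. 18 and 19 to the indicator that $B_R$ is empty, for which $\|h\|\le V$. The result is
$$\partial_s\ln V=-s\int g(y)\,|B_R\setminus B_R(y)|\,dy+O(\varepsilon^2t)=-2sRG_1+O\big(\varepsilon^2(1+t)\big).$$
By eqn. 16, $\partial_R\ln V=-2\pi Rw[1+O(\varepsilon)]$. Since $dR/ds=-sG_1/(\pi w)$, the leading terms cancel again.

We now integrate from $s=0$ to $s=1$ and return to the original meaning of $R$. Put $\hat\eta=\pi\mu_0\big(R+G_1/(2\pi w)\big)^2$. Then
$$\eta=\hat\eta+O\big(\varepsilon^2(1+t)\big),\qquad\ln N=\ln\big[\mu_0\,n_0(1-e^{-\hat\eta})\big]+O\big(\varepsilon^2(1+t)\big). \tag{23}$$

Letting $R\to\infty$ in the first relation shows that $p=\mu_0[1+O(\varepsilon^2)]$, where $\mu_0=w+G_0/2$. Eqns. 4 and 17, applied to Poisson points, show that $d\ln n_0/d\eta$ is bounded. We may therefore replace $\mu_0$ by $p$ and $\hat\eta$ by $\eta$ in the second relation. By eqn. 16, $t$ and $\eta$ are comparable.

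*The first contacts.* It remains to treat $L/2\le R\le L$. In this range connected triples have density $O(\Lambda\varepsilon^2)$. To that accuracy, $N$ is the density of nuclei minus the density of links. By eqn. 8, $N_0=w+G_0+O(\Lambda\varepsilon^2)$, and hence
$$N=N_0-\tfrac12\int_{B_D}W\,dy+O(\Lambda\varepsilon^2)=w+\tfrac12G_0-2\pi R^2w^2+O(\Lambda\varepsilon^2).$$
Also $\Theta=\pi R^2w+O(\varepsilon^2)$. By eqn. 5, $N=p\,n_0(\Theta)+O(\Lambda\varepsilon^2)$, and eqn. 23 holds here as well.

For sequential nucleation the same computation works down to $R=\sigma/2$, because $g=O(\Lambda^2\varepsilon)$ outside $B_\sigma$. We have proved eqn. 2 in the following form.

**Result B.** *For $\varepsilon\le\varepsilon_0$ and every $R\ge L/2$,*
$$\Big|\ln\frac{n(\Theta)}{Z\,n_0(\Theta)}\Big|\le C\varepsilon^2(1+\eta),\qquad Z=1-\frac{G_0}{2w}+O(\varepsilon^2). \tag{24}$$
*For both hard-core models this holds for all $\Theta\ge\Theta^*/4$, with $Z=1+\Theta^*/2+O(\Theta^{*2})$. Below that coverage $n=1$.*

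#### A formula uniform in the coverage

The error in eqn. 24 grows near closure. We correct it by adding the two-nucleus islands to Result A.

Let $t>t_0$. By eqns. 11 and 12, the islands with at least three nuclei, or with $r>\delta D$, have total density $O(\Lambda t^{-2})E_v(D)$. The remaining two-nucleus islands have density
$$\tfrac12\int_{|y|\le\delta D}W(y)\,V(B_D\cup B_D(y))\,dy.$$
By eqn. 16,
$$V(B_D\cup B_D(y))=E_v(D)\exp\{-2pD|y|\,[1+O(\varepsilon+|y|^2/D^2)]\}.$$
Dropping the correction in the exponent changes the integral by $O(\Lambda\varepsilon t^{-1}+\Lambda t^{-3})E_v(D)$. Extending it to all $y$ adds an exponentially small term. Since $2\varepsilon/t\le\varepsilon^2+t^{-2}$,
$$\frac{N}{E_v(D)}=w+\frac12\int W(y)\,e^{-2pD|y|}\,dy+O\big(\Lambda(\varepsilon^2+t^{-2})\big).$$

Now substitute $W=w^2+g$, $w=p-G_0/2+O(\Lambda\varepsilon^2)$ and $\eta=\pi pR^2[1+O(\varepsilon)]$. This gives
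$$\frac{N}{pE_v(2R)}=1+\frac{\pi^2}{16\eta}+I+O(\varepsilon^2+\eta^{-2}),\qquad I=\frac1{2p}\int g(y)\big(e^{-4pR|y|}-1\big)\,dy. \tag{25}$$
Poisson nuclei have $g=0$ and allow arbitrarily small $L$, so eqn. 7 follows. Define
$$\Phi=\frac{E_v(2R)}{E_v(R)^4}\,e^{I}. \tag{26}$$
Since $I=O(\varepsilon)$, dividing eqn. 25 by eqn. 7 gives $n=Zn_0\Phi\,[1+O(\varepsilon^2+\eta^{-2})]$ for large $\eta$.

At any coverage, expanding the exponential in $I$ and using the first relation of eqn. 23 give
$$I=-2RG_1+O(\varepsilon^2t),\qquad \ln\frac{E_v(2R)}{E_v(R)^4}=2RG_1+O\big(\varepsilon^2(1+t)\big).$$
Thus $\ln\Phi=O(\varepsilon^2(1+\eta))$, and inserting $\Phi$ does not spoil Result B. We may use whichever of the two estimates is better. They cross at $\eta=\varepsilon^{-2/3}$.

**Result C.** *Under the hypotheses of Result B, and over the same range of coverage,*
$$\Big|\ln\frac{n(\Theta)}{Z\,n_0(\Theta)\,\Phi}\Big|\le C\big[\varepsilon^2+\min(\varepsilon^2\eta,\ \eta^{-2})\big]\le2C\varepsilon^{4/3}. \tag{27}$$

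#### Rigid disks

For equilibrium rigid disks $\Phi$ can be expressed through $\Theta$. We use the classical convergence theorem for the Mayer series [16]. For $\pi z\sigma^2<1/e$ the Gibbs state is unique, and
$$\ln\Xi(A)=\sum_{k\ge1}\frac{z^k}{k!}\int_{A^k}\varphi_k\,dx_1\cdots dx_k.$$
The Ursell function $\varphi_k$ vanishes on sets of diameter larger than $(k-1)\sigma$. With one point fixed, $\int|\varphi_k|\le k^{k-2}(\pi\sigma^2)^{k-1}$. Also $\varphi_1=1$, and $\varphi_2=-1$ at distances below $\sigma$.

Since $V(A)=\lim_Q\Xi(Q\setminus A)/\Xi(Q)$, we have, with $x_1=0$,
$$\ln E_v(R)=-\sum_{k\ge1}\frac{z^k}{k!}\int\varphi_k\,\Big|\bigcup_{i=1}^kB_R(x_i)\Big|\,dx_2\cdots dx_k. \tag{28}$$

Let the convex hull of the $x_i$ have perimeter $P$, area $A_h$ and diameter $d$. Then the union of disks has area
$$\pi R^2+PR+A_h+O(d^3/R).$$
For $R\ge d$ this is Steiner's formula, less an area at most $l^3/(4R)$ above each hull edge of length $l$. For $R<d$ every term is $O(d^2)$. Therefore
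$$\ln E_v(R)=-\pi pR^2+\gamma R+O(\varepsilon^2)\qquad(R\ge\sigma/2), \tag{29}$$
where
$$\gamma=-\sum_{k\ge2}\frac{z^k}{k!}\int\varphi_k\,P\,dx_2\cdots dx_k=\frac{2\pi}3z^2\sigma^3[1+O(\varepsilon)].$$
This is the area and line tension form familiar from scaled particle theory [17].

Eqn. 29 gives $R=\sqrt{\eta/(\pi p)}+O(\varepsilon\sigma)$, and so
$$\ln\frac{E_v(2R)}{E_v(R)^4}=-\Gamma\sqrt\eta+O(\varepsilon^2),\qquad\Gamma=\frac{2\gamma}{\sqrt{\pi p}}.$$
Direct integration gives $I=\frac{\pi z^2\sigma^2}{2p}\,\psi(4pR\sigma)$. Both $\psi(\zeta)$ and $\zeta\psi'(\zeta)$ are bounded. Hence
$$I=\frac{\Theta^*}{2}\,\psi(\zeta)+O(\varepsilon^2),\qquad\zeta=\frac4\pi\sqrt{\Theta^*\eta}.$$
Substitution in Result C proves eqn. 3.

*The error in Result B cannot be reduced in order.* At the first contacts, $\Theta=\Theta^*/4$ and $n=1$. The virial series reads $Z=1+2\Theta+2b\Theta^2+O(\Theta^3)$ there, so eqn. 5 gives
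$$Zn_0=1-\Big(\frac{6\sqrt3}{\pi}-3\Big)\Theta^2+O(\Theta^3).$$
The discrepancy is exactly of order $\varepsilon^2$. At $\eta=1/\Theta^*$, eqn. 3 gives
$$\ln\frac{n}{Zn_0}=\frac{\Theta^*}{2}\Big[\psi(\zeta)-\frac{2\zeta}{3}\Big]+O(\Theta^{*\,4/3}),\qquad\zeta=\frac4\pi.$$
Since $\psi(\zeta)<2\zeta/3$, this is exactly of order $\varepsilon^2\eta$.

*The effect of repulsion changes sign.* For bounded $\zeta$, the leading term of $\ln(n/n_0)$ is $\frac12\Theta^*[1+\psi(\zeta)-2\zeta/3]$. The bracket decreases from $1$ and vanishes at $\zeta\approx2.7$. At equal coverage, weakly repelling nuclei therefore give more islands per nucleus than random ones until $\eta\approx4.5/\Theta^*$, and fewer afterwards. In particular $n/n_0\to0$ at closure.

*Two checks.* For rigid rods on a line, the gaps between nuclei are $\sigma$ plus exponential variables of rate $p$. Then $N=N_0e^{-p(D-\sigma)}$ and $1-\Theta=N/p$, while $n_0=1-\Theta$. The law $n=Zn_0$ is thus exact in one dimension.

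In the plane, take $\Theta^*=0.8$, the value studied in ref. [1]. Henderson's approximate equation of state [18] gives $Z\simeq1.57$. At the first contacts, where $n=1$, eqn. 6 then places $Zn_0$ between $0.97$ and $1.01$. This suggests that the law remains useful at such correlation strengths, although we have not proved that $\varepsilon_0$ is so large.

Finally, the first relation of eqn. 23 gives the kinetics of surface coverage for both hard-core models. In terms of the extended surface $\Theta_e=\pi N_0R^2\ge\Theta^*/4$,
$$-\ln(1-\Theta)=\Big(1+\frac{\Theta^*}2\Big)\Theta_e-\frac2{3\pi}\Theta^{*\,3/2}\Theta_e^{1/2}+O\big(\Theta^{*2}(1+\Theta_e)\big).$$
The first term agrees with the approximate exclusion probability in eqn. 9 of ref. [1] for $R>\sigma$. The second is the shift of radius in eqn. 14. The island density undergoes the same shift, which is why the shift is absent from Result B, where $n$ is expressed as a function of $\Theta$.
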